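\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\P}{{\cal P}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{\bf Balanced Quipus with Diameter $n-e$\\ Minimizing the Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G^{min}_{n,D}$ be a graph of least spectral radius among the connected graphs with $n$ vertices and diameter $D=n-e$. For fixed $e$ and large $n$, Lan, Lu and Shi described $G^{min}_{n,D}$ up to a bounded ambiguity. We let $e$ grow linearly with $n$, and we go beyond $e=n/2$, where the minimizers have a different shape.

Suppose $(7n+11)/16\le D<\lfloor n/2\rfloor$ and put $t=n-2D+1$. For even $n$ we prove that $G^{min}_{n,D}$ is unique: it is the cycle of length $2D-1$ with leaves attached at the vertices $\lfloor i(2D-1)/t\rfloor$. For odd $n$ this graph has the wrong diameter. The minimizer is still a cycle of length $2D-1$ with $t$ leaves, and for almost all $D$ we show that it is centrally symmetric apart from three extra vertices in one place. We determine it exactly when $t$ is large and divides $2D-4$. The same method gives all minimizers for $e\ge6$ and $n\ge 8e-26$ by a rounding formula.
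\end{abstract}

\section{Introduction}
All graphs in this paper are simple. The {\em spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$. Smith \cite{smith} listed the connected graphs with $\rho\le2$, and the list was extended to $\rho\le\sqrt{2+\sqrt5}$ in \cite{CDG,BN}. Woo and Neumaier \cite{WN} showed that a connected graph with $2<\rho\le\frac32\sqrt2$ is of one of three kinds. A {\em dagger} is a star $K_{1,3}$ with a path attached to its centre. An {\em open quipu} is a tree of maximum degree 3 whose vertices of degree 3 lie on a path. A {\em closed quipu} is a unicyclic graph of maximum degree 3 whose vertices of degree 3 lie on the cycle.

Van Dam and Kooij \cite{DK} asked for the {\em minimizers} $G^{min}_{n,D}$, the connected graphs of order $n$ and diameter $D$ with the least spectral radius. They treated $D\in\{1,2,\lfloor n/2\rfloor,n-3,n-2,n-1\}$. The cases $D=n-4$ and $D=n-5$ are due to Yuan, Shao and Liu \cite{YSL} and to Cioab\u{a}, van Dam, Koolen and Lee \cite{CDK}.

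For $e\ge6$ and $D=n-e$, let $\P_{n,e}$ be the following family of trees. Take a path $0\sim1\sim\cdots\sim D$ and integers $2=m_1<m_2<\cdots<m_{e-3}=D-2$. Attach a pendant path of length two at $m_1$ and at $m_{e-3}$, and a leaf at every other $m_i$. Put $k_i=m_{i+1}-m_i-1$ and $\bar k=\frac{n-6}{e-4}-2$. Lan, Lu and Shi proved the following.

\medskip\noindent{\bf Theorem 1.1 of \cite{LLS}:} {\it Fix $e\ge6$ and let $n$ be large. Every minimizer $G^{min}_{n,n-e}$ lies in $\P_{n,e}$, and for $2\le i,i'\le e-5$ and $j\in\{1,e-4\}$,
$$\lfloor\bar k\rfloor-1\le k_j\le\lfloor\bar k\rfloor\le k_i\le\lceil\bar k\rceil+1,\qquad k_i-k_j\le2,\qquad |k_i-k_{i'}|\le1 .$$}

This identifies the minimizer when $e-4$ divides $n-6$, and the same paper settles $e=6,7,8$. Later Lan and Lu \cite{LL} found the minimizers for $n/2\le D\le 2n/3-1$, and Lan and Shi \cite{LS} for $D=2(n-1)/3$. For $3\le D<\lfloor n/2\rfloor$ we know of no published determination except the computer search for $n\le20$ in \cite{DK}. Our main results concern this range.

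A {\em $(g,t)$-sun} is a cycle $\Z/g\Z$ with one leaf attached at each of $t\ge1$ distinct vertices. Its {\em gaps} are the lengths of the $t$ arcs into which these vertices cut the cycle. The {\em balanced} sun $B_{g,t}$ has its leaves at the vertices $\lfloor ig/t\rfloor$, $0\le i<t$.

\begin{thm}\label{even}
Let $n$ be even and $\frac{7n+11}{16}\le D<\frac n2$. Then $B_{2D-1,\,n-2D+1}$ is the unique minimizer $G^{min}_{n,D}$.
\end{thm}

For odd $n$ the number of leaves is even. The balanced sun then has two antipodal leaves, and its diameter is $D+1$. The minimizer avoids this by means of a defect.

\begin{thm}\label{odd}
Let $n$ be odd, $\frac{7n+11}{16}\le D<\frac{n-1}2$ and $t=n-2D+1$. Let $G$ be a minimizer $G^{min}_{n,D}$, and put $k=\lfloor(2D-4)/t\rfloor$.
\begin{enumerate}
\item $G$ is a $(2D-1,t)$-sun, and $\rho(B_{2D-1,t})<\rho(G)<\rho(B_{2D-4,t})$. Any $t/2$ consecutive gaps have sum $D-2$ or $D+1$, and any two gaps differ by at most $5$.
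\item There is an absolute constant $t_0$ such that, if $t\ge t_0$ and $t$ divides $2D-4$, then $G$ is the sun with gaps $k,k,\ldots,k,k+3$.
\item For every irrational $c\in(\frac7{16},\frac12)$ there is $\delta>0$ such that the following holds when $n>1/\delta$ and $|D/n-c|<\delta$. The graph $G$ is obtained by subdividing one cycle edge three times in a $(2D-4,t)$-sun that is invariant under the half-turn and has all gaps in $\{k,k+1\}$.
\end{enumerate}
\end{thm}

The ratios covered by item 3 form an open set of full measure, so that item applies to all but $o(n)$ values of $D$ in the range. Our method also removes the ambiguity from the theorem of \cite{LLS}, with a linear bound on $n$.

\begin{thm}\label{tree}
Let $e\ge6$ and $n\ge8e-26$. The minimizers $G^{min}_{n,n-e}$ are exactly the trees in $\P_{n,e}$ with
$$\Big|\,m_{i+1}-1-\frac{i(n-e-2)}{e-4}\,\Big|\le\frac12\qquad\mbox{for }1\le i\le e-5 .$$
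\end{thm}

Thus the minimizer is unique unless $(e-4)/d$ is even, where $d=\gcd(n-6,e-4)$. In that case there are $d$ ties, and each may be broken either way. This accounts for the three minimizers found for $e=8$ in \cite{LLS}.

Two things are not achieved here. For odd $n$ we do not determine the order of the gaps in general, and we have no result for $D<7n/16$.

The proofs encode the Perron vector by one real number for each internal path. An optimal placement of the leaves then becomes an orbit of a circle homeomorphism. Balanced sequences are known to solve other one-dimensional optimization problems, notably in the work of Hubbard \cite{Hu} and of Aubry and Le Daeron \cite{AL}, and the use of rotation numbers follows that tradition.

Section 2 sets up the method. Theorem \ref{even} is proved in section 3, and Theorems \ref{odd} and \ref{tree} in section 4.

\section{Basic notations and Lemmas}
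\subsection{Preliminary results}
A vertex of degree 3 in a quipu is a {\em branch vertex}. Cutting a quipu at its branch vertices leaves {\em internal paths}, which join branch vertices, and {\em pendant paths}.

\begin{lm}\label{known}
Let $G$ be a connected graph of order $n$ and diameter $D$.
\begin{enumerate}
\item Every proper subgraph of $G$ has smaller spectral radius.
\item {\rm\cite{HS}} If $G$ is a sun, subdividing an edge of its cycle strictly decreases $\rho$.
\item {\rm\cite{smith,WN}} If $\rho(G)\le2$, then $G$ is a cycle or $n-D\le3$. If $2<\rho(G)\le\frac32\sqrt2$, then $G$ is a quipu or a dagger. Daggers have $n-D=3$.
\end{enumerate}
\end{lm}

Let $F$ be an increasing homeomorphism of $\mathbb R$ with $F(p+1)=F(p)+1$. Its {\em rotation number} $\theta=\lim_j F^j(p)/j$ does not depend on $p$, and it is continuous in $F$ for uniform convergence. We use the following classical facts of Poincar\'e and Denjoy; see \cite{He}, where Chapter VI covers the piecewise smooth case of item 3.

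\begin{lm}\label{rot}
Let $a\ge1$ and $b$ be integers.
\begin{enumerate}
\item $F^a(p)>p+b$ holds for all $p$ if and only if $a\theta>b$.
\item If $p$ is periodic modulo $1$, then $F^a(p)-p-b$ and $a\theta-b$ are both positive, both zero or both negative.
\item Suppose that $\theta$ is irrational, $F$ is piecewise $C^1$, and $\log F'$ has bounded variation on $[0,1]$. Then $F$ is conjugate to $p\mapsto p+\theta$ by an increasing homeomorphism that commutes with $p\mapsto p+1$.
\end{enumerate}
\end{lm}

\subsection{Our approach}
For $\lambda>2$ write $\lambda=2\cosh h$ with $h>0$, and put $q=e^{-2h}$. (Here $e^{\pm h}$ are the roots $x_2,x_1$ used in \cite{LLS}.) The value $\lambda_0=\sqrt{2+\sqrt5}$ corresponds to $q+q^2=1$. Let $\lambda_*=2.093\ldots<\frac32\sqrt2$ correspond to $q+q^2+q^3=1$. For $2<\lambda\le\lambda_*$ we have $q+q^2+q^3\ge1$. Since $\coth jh=1+2q^j/(1-q^j)$, this gives
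\begin{equation}\label{ineq}
\coth h\ge2+\coth3h,\qquad \coth h\ge1+2\coth4h>3\coth6h .
\end{equation}
The first two inequalities are equivalent to $q+q^2+q^3\ge1$, and the last to $(1-q^2)^2(2+q^2)>0$.

Number the vertices along the cycle of a closed quipu, or along a path through all branch vertices of an open one, by consecutive integers. To each internal path $v,v+1,\ldots,v'$ assign a real number $p$, called its {\em centre}. The {\em slope} of this path is $\tanh h(p-v)$ at $v$ and $\tanh h(v'-p)$ at $v'$. The slope of a pendant path of length $m$ at its branch vertex is $\coth h(m+1)$. Let $S(v)$ be the sum of the three slopes at a branch vertex $v$.

The next lemma is a form of the labeling method of Lu and Man \cite{LM}.

\begin{lm}\label{cert}
If $S(v)\ge\coth h$ at every branch vertex of a quipu $G$, then $\rho(G)\le\lambda$. If moreover $\rho(G)=\lambda$, then $S(v)=\coth h$ for all $v$, and on each internal path the Perron vector is proportional to $\cosh h(j-p)$.
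\end{lm}
\pf On an internal path put $c_j=\cosh h(j-p)$. On a pendant path of length $m$ put $c_j=\sinh h(m+1-j)$, where $j$ is the distance from the branch vertex. Let $y$ be the unit Perron vector. For each edge $uw$, with the weights of its own path,
$$2y_uy_w\le\frac{c_w}{c_u}\,y_u^2+\frac{c_u}{c_w}\,y_w^2 .$$
Sum over all edges. Since $c_{j-1}+c_{j+1}=\lambda c_j$, a vertex of degree 1 or 2 gets the coefficient $\lambda$. A path with slope $\sigma$ at $v$ contributes $\cosh h-\sigma\sinh h$ to the coefficient of $v$. Hence
$$\rho(G)\le\lambda-\sinh h\sum_v\big(S(v)-\coth h\big)y_v^2 ,$$
with equality only if $y$ is proportional to $c$ on every path. \qed

\begin{lm}\label{perron}
Let $G$ be a connected graph, not a cycle, with $\lambda=\rho(G)\le\lambda_*$. Suppose that $G$ is a closed quipu or that $n-D\ge6$. Then $\lambda>\lambda_0$, $G$ is a quipu with an internal path, and the following hold.
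\begin{enumerate}
\item There are centres such that $S(v)=\coth h$ at every branch vertex and the Perron vector is proportional to $\cosh h(j-p)$ on every internal path.
\item If a branch vertex has one pendant path, this path has length $1$. If it has two, the shorter has length at most $2$. In particular, if $G$ is closed, it is a sun.
\end{enumerate}
\end{lm}
\pf By Lemma \ref{known}, $\lambda>2$ and $G$ is a quipu. Let $y$ be the Perron vector. For a branch vertex $v$ and a neighbour $w$, define $\sigma$ by $y_w/y_v=\cosh h-\sigma\sinh h$. The eigenvalue equation says that the three values of $\sigma$ at $v$ add up to $\coth h$. On a pendant path of length $m$ we get $\sigma=\coth h(m+1)$.

Suppose that $G$ is a tree with one branch vertex. Its shortest pendant path has length $n-D-1\ge5$, so $\coth h\le3\coth6h$, contrary to (\ref{ineq}). Thus $G$ has an internal path.

On an internal path from $v$ to $v'$ write $y_j=Ae^{hj}+Be^{-hj}$, and let $\sigma,\sigma'$ be the values at its two ends. The conditions $A\le0$, $\sigma\ge1$ and $\sigma'\le-1$ are equivalent, and they imply $y_{v'}<y_v$. Suppose that they hold. If an internal path continues beyond $v'$, its value at $v'$ is at least $\coth h-\coth2h+1>1$, so they hold for that path too. In a closed quipu, $y$ would then decrease all the way round the cycle. In an open quipu, we would reach a vertex with two pendant paths at which the sum is at most $2\coth2h-1<\coth h$. Both are impossible, so $A>0$. By symmetry $B>0$, and item 1 follows.

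Slopes of internal paths are less than 1, so item 2 follows from (\ref{ineq}).

Finally, some branch vertex has just one pendant path. This is clear if $G$ is closed. If $G$ is open and has no such vertex, item 2 gives a path that misses at most four vertices, so $n-D\le5$. At such a vertex $\coth h<2+\coth2h$, which is equivalent to $\lambda>\lambda_0$. \qed

We call the centres in item 1 {\em the centres of $G$}.

\subsection{A circle map}
From now on $\lambda_0<\lambda\le\lambda_*$. Put
$$\kappa=\coth h-\coth2h=\frac1{\sinh2h}\in(1,2),$$
and define $\gamma<\mu$ by $\tanh h\gamma=\kappa-1$ and $\tanh h\mu=\kappa/2$. From $q^x=(1-\tanh hx)/(1+\tanh hx)$ we obtain
$$q^\gamma=\frac{1-q-q^2}{q},\qquad q^\mu=\frac{1-q-q^2}{1+q-q^2}.$$
Hence $\gamma\ge2$, and $\mu\to\infty$ as $\lambda\to\lambda_0$. At $\lambda=\lambda_*$ we have $q^\mu\ge\frac45q^3>q^{7/2}$, so $\mu<7/2$ there. The same formula for $q^x$ gives
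\begin{equation}\label{end}
\tanh h(\mu-1)+2\coth3h=\coth h .
\end{equation}
For integer $2\mu$, this reflects the equality of the spectral radii of certain open and closed quipus noted in \cite{LL}.

For $\alpha>\gamma$ define $f(\alpha)$ and $L(\alpha)$ by
$$\tanh h\alpha+\tanh hf(\alpha)=\kappa,\qquad L(\alpha)=\alpha+f(\alpha).$$
Then $f$ is a decreasing involution of $(\gamma,\infty)$ with fixed point $\mu$. Put $x=L(\alpha)-2\mu$. The formula $\tanh a+\tanh b=2\sinh(a+b)/(\cosh(a+b)+\cosh(a-b))$ gives
\begin{equation}\label{key}
\cosh h\big(\alpha-f(\alpha)\big)=\frac{\sinh h(\mu+x)}{\sinh h\mu}=\cosh hx+2\sinh2h\,\sinh hx .
\end{equation}
So $L$ is a strictly increasing function of $|\alpha-f(\alpha)|$. It decreases on $(\gamma,\mu]$ and increases on $[\mu,\infty)$. For $x=1$ the right side of (\ref{key}) equals $\cosh3h$. Therefore
\begin{equation}\label{three}
f(\mu-1)=\mu+2,\qquad L(\mu-1)=L(\mu+2).
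\end{equation}

Let $\beta$ be the number with $f(\beta)=\beta+1$, so that $\beta<\mu<\beta+1$ and $L(\beta)=L(\beta+1)$. Call an integer $v$ {\em optimal for} $p\in\mathbb R$ if $\alpha=v-p$ lies in $[\beta,\beta+1]$. This is the same as $|\alpha-f(\alpha)|\le1$. Define
$$F(p)=\min\{v+f(v-p):\ v\in\Z,\ v>p+\gamma\}.$$
The minimum is attained exactly at the optimal integers. There are two of them if $p+\beta\in\Z$, and one otherwise.

The map $F$ is an increasing homeomorphism with $F(p+1)=F(p)+1$, and it depends continuously on $\lambda$. Between the points of $\Z-\beta$ it is smooth up to the endpoints, with positive derivative. Thus Lemma \ref{rot} applies; we write $\theta$ for the rotation number. If $v$ is optimal for $p$, then $-v$ is optimal for $-F(p)$, and $F(-F(p))=-p$. In summary,
\begin{equation}\label{F}
F(p)\ge p+2\mu,\qquad F(-\mu)=\mu,\qquad -F^a(p)=F^{-a}(-p)\quad(a\in\Z).
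\end{equation}
In particular $2\mu\le\theta$. For an integer $k$, Lemma \ref{rot} also shows that
\begin{equation}\label{mu}
\theta>k\quad\mbox{implies}\quad 2\mu>k .
\end{equation}

\subsection{Centres of suns and trees}
List the branch vertices of a $(g,t)$-sun as an increasing sequence $v_i$, $i\in\Z$, with $v_{i+t}=v_i+g$. Let $p_i$ be the centre of the path from $v_i$ to $v_{i+1}$, and put $\alpha_i=v_i-p_{i-1}$. The condition $S(v_i)\ge\coth h$ says that $\alpha_i>\gamma$ and $p_i\ge v_i+f(\alpha_i)$. So the centres of a sun with spectral radius $\lambda$ satisfy
\begin{equation}\label{step}
p_i=p_{i-1}+L(\alpha_i)\ge F(p_{i-1}),\qquad\mbox{and hence}\qquad\theta\le g/t .
\end{equation}

\begin{lm}\label{move}
Let $G$ be a sun with $\rho(G)=\lambda\le\lambda_*$ and centres $p_i$. Let $v\ne v_i$ be an integer such that $\alpha=v-p_{i-1}>\gamma$ and $L(\alpha)\le L(\alpha_i)$. Then $p_{i-1}+\gamma<v<p_i-\gamma$, and moving the leaf from $v_i$ to $v$ strictly decreases the spectral radius.
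\end{lm}
\pf We have $p_i-v\ge f(\alpha)>\gamma$. So the new graph $G'$ is a sun, and Lemma \ref{cert} with the old centres gives $\rho(G')\le\lambda$.

Suppose that $\rho(G')=\lambda$. Then $L(\alpha)=L(\alpha_i)$, so $\alpha=f(\alpha_i)\ne\alpha_i$. Following the Perron vector once round the cycle gives
$$\prod_{j=1}^t\frac{\cosh h(v_j-p_{j-1})}{\cosh h(p_j-v_j)}=1$$
for both $G$ and $G'$. But the move replaces one factor, which is not 1, by its reciprocal, and leaves the others unchanged. This is a contradiction. \qed

\begin{lm}\label{open}
Let $G$ be an open quipu with $e=n-D\ge6$ and $\rho(G)=\lambda\le\lambda_*$. Then
$$F^{e-4}(\mu)\le\mu+D-2 .$$
If equality holds, then $G\in\P_{n,e}$ and $m_{i+1}-1$ is optimal for $F^{i-1}(\mu)$ for $1\le i\le e-5$.
\end{lm}
\pf Let $0\sim1\sim\cdots\sim D'$ be a path through all branch vertices that uses a longer pendant path at each end. Then $D'\le D$. Let $m,\bar m\in\{1,2\}$ be the lengths of the remaining pendant paths at the left and right ends. Let $J$ be the number of other branch vertices, and let $p_0,\ldots,p_J$ be the centres of $G$. Then $J+m+\bar m=n-1-D'\ge e-1$, and $p_i\ge F(p_{i-1})$ as in (\ref{step}).

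If the first branch vertex is $m'\ge m$, then
$$\tanh h(p_0-m')=\coth h-\coth h(m+1)-\coth h(m'+1).$$
For $m=2$, equation (\ref{end}) gives $p_0\ge1+\mu$, with equality only if $m'=2$. For $m=1$ the right side is at least $-\tanh h$, so $p_0\ge0>1-\mu=F^{-1}(1+\mu)$. In both cases
$$p_0\ge F^{m-2}(1+\mu),$$
with equality only if $m=m'=2$. In the same way $D'-p_J\ge F^{\bar m-2}(1+\mu)$. By (\ref{F}), this means $p_J\le F^{1-\bar m}(D'-1+\mu)$. Hence
$$F^{e-4}(1+\mu)\le F^{J+m+\bar m-3}(1+\mu)\le D'-1+\mu\le D-1+\mu .$$
If equality holds, then $D'=D$, all four end paths have length 2, $p_0=1+\mu$, and $p_i=F(p_{i-1})$ for all $i$. \qed

\section{Proof of Theorem \ref{even}}
We first minimize over suns with no condition on the diameter, and then compare with all other graphs.

\subsection{Part 1}
Two leaves on a cycle were treated by Wang, Huang, An and Belardo \cite{wang}.

\begin{thm}\label{sun}
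Let $g\ge7t$. Then $\rho(B_{g,t})<\lambda_*$, and every $(g,t)$-sun not isomorphic to $B_{g,t}$ has a larger spectral radius.
\end{thm}
\pf All gaps of $B_{g,t}$ are at least 7. Take $\lambda=\lambda_*$, where $\mu<7/2$, and put each centre at the midpoint of its path. Lemma \ref{cert} gives $\rho(B_{g,t})<\lambda_*$.

Now let $G$ have the least spectral radius $\lambda$ among the $(g,t)$-suns. By Lemma \ref{move}, each $v_i$ is the only optimal integer for $p_{i-1}$. Thus
$$v_i=\lceil p_{i-1}+\beta\rceil,\qquad p_i=F(p_{i-1}).$$
The centres form a periodic orbit modulo 1, with $\theta=g/t$. By item 2 of Lemma \ref{rot}, $\lfloor a\theta\rfloor\le p_{i+a}-p_i\le\lceil a\theta\rceil$ for all $a\ge1$. The same bounds therefore hold for $v_{i+a}-v_i$. So any two terms of the periodic sequence $v_i-i\theta$ differ by less than 1.

Renumber so that the largest term has index 0 and $v_0=0$. Then $-1<v_i-i\theta\le0$, that is, $v_i=\lfloor ig/t\rfloor$. \qed

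\begin{cor}\label{theta}
If $g\ge7t$ and $\lambda_0<\lambda<\rho(B_{g,t})$, then $\theta>g/t$.
\end{cor}
\pf Otherwise $F^t(p)\le p+g$ for some $p$. Put $p_i=F^i(p)$ for $0\le i<t$, extend by $p_{i+t}=p_i+g$, and choose $v_i$ optimal for $p_{i-1}$, periodically. By Lemma \ref{cert}, the resulting $(g,t)$-sun has spectral radius at most $\lambda$. This contradicts Theorem \ref{sun}. \qed

\subsection{Part 2}
\begin{lm}\label{reduce}
Let $G$ be connected, with $n\ge2D+2$, $n-D\ge6$ and $\rho(G)\le\lambda_*$. Then $G$ is a sun whose cycle has length at most $2D-1$.
\end{lm}
\pf $G$ is not a cycle, since $D<\lfloor n/2\rfloor$. If $G$ were an open quipu, Lemma \ref{open} and (\ref{F}) would give $D-2\ge2\mu(n-D-4)>n-D-4$, contrary to $n\ge2D+2$. So $G$ is a sun by Lemma \ref{perron}. A sun with a cycle of length $g$ has diameter at least $\lfloor g/2\rfloor+1$. \qed

The hypotheses of Theorems \ref{even} and \ref{odd} imply $n\ge2D+2$ and $D\ge13$, so the first two conditions of the lemma hold there. Note also that a $(2D-1,t)$-sun has diameter $D$ if and only if any two branch vertices are at distance at most $D-2$.

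\medskip\noindent{\bf Proof of Theorem \ref{even}.} Put $g=2D-1$ and $t=n-g$. Then $t$ is odd and $g\ge7t$. Any two branch vertices of $B_{g,t}$ are joined by an arc made of at most $(t-1)/2$ gaps. Its length is at most $\lceil\frac g2-\frac g{2t}\rceil\le D-4$. So $B_{g,t}$ has order $n$ and diameter $D$.

Let $G$ be a minimizer. Then $\rho(G)\le\rho(B_{g,t})<\lambda_*$. By Lemma \ref{reduce}, $G$ is a $(g-j,t+j)$-sun for some $j\ge0$. If $j>0$, delete $j$ leaves and subdivide $j$ times on the cycle. By Lemma \ref{known} this gives a $(g,t)$-sun with spectral radius less than $\rho(B_{g,t})$, contrary to Theorem \ref{sun}. Hence $j=0$, and $G=B_{g,t}$ by the same theorem. \qed

\section{Proofs of Theorems \ref{odd} and \ref{tree}}
\subsection{Odd order}
Put $N=D-2$ and $t=2s$. The hypothesis of Theorem \ref{odd} gives $N\ge7s$. Let $G$ be a minimizer and $\lambda=\rho(G)$.

\medskip\noindent{\bf Proof of item 1.} In $B_{2N,2s}$ every gap is at least 7, and any $s$ consecutive gaps have sum $N$. Subdivide one cycle edge three times. Any two branch vertices are still joined by an arc of length at most $N$, so the new graph has order $n$ and diameter $D$. Therefore
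$$\lambda<\rho(B_{2N,2s})<\lambda_* .$$
By Lemma \ref{reduce}, $G$ is a $(2N+3-j,2s+j)$-sun with $j\ge0$. Corollary \ref{theta} and (\ref{step}) give
\begin{equation}\label{range}
\frac Ns<\theta\le\frac{2N+3-j}{2s+j}.
\end{equation}
Since $N>2s$, this forces $j=0$. The sun $B_{2D-1,t}$ has two branch vertices at distance $D-1$, so it differs from $G$. Theorem \ref{sun} now gives the lower bound for $\lambda$.

Let $p_i$ be the centres of $G$, and put
$$\varepsilon_i=p_{i+s}-p_i-N,\qquad \Delta_i=v_{i+s}-v_i,\qquad d_i=v_{i+1}-v_i .$$
By (\ref{step}) and (\ref{range}), $p_{i+s}\ge F^s(p_i)>p_i+N$. Also $\varepsilon_i+\varepsilon_{i+s}=3$. So $0<\varepsilon_i<3$.

In $G$, and in any sun obtained from $G$ by a move as in Lemma \ref{move},
$$v_{i+s-1}-v_i<p_{i+s-1}-p_{i-1}-2\gamma<N .$$
Such a sun therefore has diameter $D$ if and only if no $\Delta_i$ equals $N+1$ or $N+2$. By minimality, no move of Lemma \ref{move} preserves this condition.

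Call $i$ {\em short} if $\Delta_i\le N$. Since $\Delta_i+\Delta_{i+s}=2N+3$, exactly one of $i$ and $i+s$ is short. For short $i$ we have
$$\alpha_i-\alpha_{i+s}=\varepsilon_{i-1}+N-\Delta_i .$$
If $\Delta_i<N$, this exceeds 1, so $\alpha_i>\beta+1$ or $\alpha_{i+s}<\beta$. We could then move the leaf at $v_i$ to $v_i-1$, or the leaf at $v_{i+s}$ to $v_{i+s}+1$, and keep $\Delta_i\le N$. Hence
\begin{equation}\label{tight}
\Delta_i=N\quad\mbox{and}\quad\alpha_i-\alpha_{i+s}=\varepsilon_{i-1}>0\qquad\mbox{for short }i .
\end{equation}
In particular every $\Delta_j$ is $N$ or $N+3$.

Let $i$ again be short. If $\alpha_i\ge\mu+2$, then $L(\alpha_i-3)\le L(\alpha_i)$ by (\ref{three}), and we could move the leaf at $v_i$ to $v_i-3$. If $\alpha_{i+s}\le\mu-1$, we could likewise move the leaf at $v_{i+s}$ to $v_{i+s}+3$. Either move makes $\Delta_i=N+3$, which keeps the diameter. So $\mu-1<\alpha_{i+s}<\alpha_i<\mu+2$.

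Thus all $\alpha_j$ lie in $(\mu-1,\mu+2)$, and by (\ref{three}) so do all $f(\alpha_j)$. Since $d_j=f(\alpha_j)+\alpha_{j+1}$,
\begin{equation}\label{gaps}
2\mu-2<d_j<2\mu+4 .
\end{equation}
So two gaps differ by at most 5. \qed

Recall that $k=\lfloor N/s\rfloor$. By (\ref{range}) and (\ref{mu}), $2\mu>k$. Items 2 and 3 both rest on the following lemma.

\begin{lm}\label{wall}
Suppose that $i$ is short and $d_j\le k+1$ for $i\le j<i+s$. Then $d_{j+s}=d_j$ for all these $j$ except one, for which $d_{j+s}=d_j+3$.
\end{lm}
\pf We have $d_{j+s}-d_j=\Delta_{j+1}-\Delta_j\in\{-3,0,3\}$. The value $-3$ would give $d_{j+s}\le k-2<2\mu-2$, contrary to (\ref{gaps}). So $\Delta_j$ does not decrease on the way from $\Delta_i=N$ to $\Delta_{i+s}=N+3$. \qed

\noindent{\bf Proof of item 2.} Here $N=ks$. Put $x_j=L(\alpha_j)-k\ge2\mu-k>0$. Then
$$x_1+\cdots+x_{2s}=3,\qquad \varepsilon_{i-1}=x_i+\cdots+x_{i+s-1}.$$
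The number $h$ is bounded and bounded away from 0, and $\mu$ lies between $\alpha_j$ and $f(\alpha_j)$. So (\ref{key}) shows that $\alpha_j-\mu$ and $f(\alpha_j)-\mu$ tend to 0 as $x_j\to0$, uniformly in $n$ and $D$.

Choose a short $i$ with $x_i+x_{i+s}\le3/s$. As $s\to\infty$, (\ref{tight}) gives $\varepsilon_{i-1}=\alpha_i-\alpha_{i+s}=o(1)$. Hence $x_j=o(1)$ uniformly for $i\le j\le i+s$, and $2\mu=k+o(1)$. It follows that $d_j=k+o(1)$ for $i\le j<i+s$. These gaps are integers, so they equal $k$ once $s$ exceeds an absolute constant. Lemma \ref{wall} completes the proof. \qed

\noindent{\bf Proof of item 3.} Consider a sequence of minimizers with $n\to\infty$ and $D/n\to c$. It suffices to prove the conclusion along some subsequence. Write $F_n$ for the map at $\lambda=\rho(G^{min}_{n,D})$.

We have $s\to\infty$. By (\ref{range}), the rotation numbers of the $F_n$ tend to the irrational number $\theta_\infty=2c/(1-2c)$, and $k=\lfloor\theta_\infty\rfloor$ for large $n$. Since $2\mu\le\theta$, the spectral radii stay away from $\lambda_0$. We may therefore assume that they converge to a point of $(\lambda_0,\lambda_*]$. Then $F_n$ converges uniformly to the map $F$ at that point. It has rotation number $\theta_\infty$, and by Lemma \ref{rot} it is conjugate to the translation by $\theta_\infty$.

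Define the {\em losses} $\ell_j=p_j-F_n(p_{j-1})\ge0$.

\medskip\noindent{\bf Step 1.} {\it For each $\xi>0$ there is $\eta>0$ such that, for large $n$ and every $i$, at most $\varepsilon_{i-1}/\eta$ of the losses $\ell_i,\ldots,\ell_{i+s-1}$ are at least $\xi$.}

By the conjugacy, there are integers $a\ge1$ and $b$ with $0<F^a(p)-b-p<\xi$ for all $p$. So for some $\eta>0$ and all large $n$, the map $\Phi=F_n^a-b$ satisfies $\eta\le\Phi(p)-p\le\xi$. It is increasing and commutes with $F_n$. If $\ell_j\ge\xi$, then $p_j\ge\Phi(F_n(p_{j-1}))$. If this happens $M$ times, then
$$p_{i+s-1}\ge\Phi^M\big(F_n^s(p_{i-1})\big)>p_{i-1}+N+M\eta ,$$
as required.

\medskip\noindent{\bf Step 2.} {\it If $\ell_j\to0$ and $\ell_{j+1}\to0$ for some indices $j=j(n)$, then $d_j\in\{k,k+1\}$ for large $n$.}

Normalize by $v_j=0$. The $\alpha$'s lie in $(\mu-1,\mu+2)$, so every subsequence has a further subsequence along which $p_{j-1}$ tends to some $P$ and $v_{j+1}$ is constant. In the limit $v_j$ is optimal for $P$, and $v_{j+1}$ is optimal for $F(P)$. Hence $|d_j-(F(P)-P)|\le1$. Since $k<\theta_\infty<k+1$, we have $k<F(P)-P<k+1$, and the claim follows.

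\medskip\noindent{\bf Step 3.} {\it Along a subsequence there are short indices $i=i(n)$ with $\varepsilon_{i-1}\to0$ and $\ell_{i+s}\to0$.}

By Step 1, for each $\xi$ the number of losses at least $\xi$ on the whole cycle is bounded. Since $s\to\infty$, we can choose short indices $i$ such that $\ell_{i+j}\to0$ and $\ell_{i+s+j}\to0$ for every fixed $j\ge0$. By Step 2, $|d_{i+s+j}-d_{i+j}|\le1$ for each fixed $j$ and large $n$. This difference is a multiple of 3, so it is 0. Thus $\Delta_{i+j}=N$ for each fixed $j$ and large $n$.

Normalize by $v_i=0$, and pass to a subsequence along which $p_{i-1}\to P$, $p_{i+s-1}-N\to P'$, and each $v_{i+j}$ is eventually equal to some $V_j$. Then $P\le P'$, and for every $j\ge0$ the integer $V_j$ is optimal for both $F^j(P)$ and $F^j(P')$.

Suppose that $P<P'$. By the conjugacy, some open interval $(F^j(P),F^j(P'))$ contains a point of $\Z-\beta$. Its two endpoints then have no common optimal integer, a contradiction. So $P=P'$, that is, $\varepsilon_{i-1}\to0$.

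\medskip
By Steps 1 and 3, $\max(\ell_i,\ldots,\ell_{i+s})\to0$. By Step 2, for large $n$ we have $d_j\in\{k,k+1\}$ for all $i\le j<i+s$. These $s$ gaps have sum $N$, and Lemma \ref{wall} gives the stated form of $G$. \qed

\subsection{Trees}
\noindent{\bf Proof of Theorem \ref{tree}.} Put $r=e-4$ and $\Lambda=D-2$. The hypothesis says that $\Lambda\ge7r$. All trees in $\P_{n,e}$ have order $n$ and diameter $D$.

Choose integers $1=w_0<w_1<\cdots<w_r=D-1$ with consecutive differences at least 7. Take the tree in $\P_{n,e}$ with leaves at $w_1,\ldots,w_{r-1}$ and centres $(w_i+w_{i+1})/2$. At $\lambda_*$ we have $\mu<7/2$, so Lemma \ref{cert} and (\ref{end}) show that its spectral radius is less than $\lambda_*$.

Let $G$ be a minimizer and $\lambda=\rho(G)<\lambda_*$. Cycles and suns have $D\le(n+3)/2$, that is, $n\le2e+3<8e-26$. So $G$ is an open quipu by Lemma \ref{perron}. Put $\pi_i=F^i(\mu)$ for $i\in\Z$. Lemma \ref{open} gives $\pi_r\le\mu+\Lambda$, or equivalently $\pi_{r-1}\le\Lambda-\mu$.

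For $1\le i<r$ let $u_i$ be any integer optimal for $\pi_{i-1}$. Since $\pi_{i-1}<u_i<\pi_i$, the choice $m_{i+1}=1+u_i$ defines a tree $T\in\P_{n,e}$. Give it the centres $1+\pi_0,\ldots,1+\pi_{r-1}$. Then $S(v)=\coth h$ at the vertex 2 by (\ref{end}), and at each $1+u_i$ by the definition of $F$. At the vertex $D-2$ we have $S(v)\ge\coth h$, strictly if $\pi_r<\mu+\Lambda$.

By Lemma \ref{cert} and the minimality of $G$, it follows that $\pi_r=\mu+\Lambda$ and that every such $T$ is a minimizer. By the equality case of Lemma \ref{open}, there are no other minimizers.

It remains to find the optimal integers. If $u$ is optimal for $\pi_{i-1}$ and $\alpha=u-\pi_{i-1}$, then $\alpha-f(\alpha)=2u-\pi_{i-1}-\pi_i$. This has absolute value at most 1, and exactly 1 precisely when there are two optimal integers. Hence an integer $u$ is optimal for $\pi_{i-1}$ if and only if
$$2u-1\le\pi_{i-1}+\pi_i\le2u+1 .$$
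By (\ref{F}), $\pi_{i-1}=-\pi_{-i}$, so the middle term equals $F^{2i}(\pi_{-i})-\pi_{-i}$. The orbit of $\mu$ is periodic modulo 1, with $\theta=\Lambda/r$. By item 2 of Lemma \ref{rot}, the condition is equivalent to $2u-1\le2i\Lambda/r\le2u+1$. With $u=m_{i+1}-1$, this is the condition in the theorem. \qed

\end{document}
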